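# A short proof that generic quantum graphs have no symmetries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chirvasitu and Wasilewski proved that, for $n\ge 3$, the operator system spanned by the identity and $d$ generic traceless Hermitian $n\times n$ matrices has trivial automorphism group when $2\le d\le n^2-3$, and abelian automorphism group when $1\le d\le n^2-2$. We prove both statements using only elementary linear algebra. After complexification, two vectors of an orthonormal tuple can be sent to infinity, which makes the other $d-2$ irrelevant. What remains is a short computation with a diagonal matrix and a rank-one matrix. The argument also gives the later theorem of Chirvasitu, Sołtan and Wasilewski on quantum automorphism groups.

## 1. Introduction

Let $H$ be the real vector space of traceless Hermitian matrices in $M_n=M_n(\mathbb C)$. It has dimension $n^2-1$ and inner product $\operatorname{Tr}(ST)$. A tuple $X=(X_1,\dots,X_d)\in H^d$ defines an operator system, or *quantum graph*,
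$$V_X=\operatorname{span}_{\mathbb C}\{I,X_1,\dots,X_d\},$$
with automorphism group
$$\operatorname{Aut}(V_X)=\{U\in U(n): UV_XU^*=V_X\}/\text{scalars}.$$

A property holds for *generic* $X\in H^d$ if it holds wherever some nonzero polynomial $p$ on $H^d$ does not vanish. We allow complex coefficients, since $p$ can be replaced by $|p|^2$. The set $\{p\ne0\}$ is Zariski-open and dense, and its complement has Lebesgue measure zero. A generic property therefore holds almost surely under any distribution with a density. This includes the model $QG(n,d)$ of [CW], in which the $X_i$ are independent traceless GUE matrices.

**Theorem 1** ([CW, Theorem 3.19 and Corollary 3.20]). *Let $n\ge3$.*

*(a) If $1\le d\le n^2-2$, then $\operatorname{Aut}(V_X)$ is abelian for generic $X\in H^d$.*

*(b) If $2\le d\le n^2-3$, then $\operatorname{Aut}(V_X)$ is trivial for generic $X\in H^d$.*

*In particular, both conclusions hold almost surely in $QG(n,d)$.*

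### Previous proofs

The proof of (b) in [CW] uses results of Birkes, Matsushima and Mostow, together with Luna's étale slice theorem, to pass from examples to generic tuples. It continues with dimension counts, an induction on $n$, and separate arguments for $(n,d)=(3,3),(3,4),(4,7)$.

The same paper has a second, elementary approach, based on the fact that automorphisms fix the *degree matrix*. It constructs Hermitian examples for each $d$. This gives (a), but it gives (b) only for $n\ge6$ and $4\le d\le n^2-5$ [CW, Theorems 3.24 and 3.25].

Chirvasitu, Sołtan and Wasilewski [CSW] later proved that even the quantum automorphism group is generically trivial in the whole range of (b). Their proof takes the generic simplicity of the spectrum of the degree matrix from [CW], and it too treats small cases separately.

The complex version of the problem, for $PGL_n$ acting on subspaces of $\mathfrak{sl}_n$, falls under the classification of generic stabilizers on Grassmannians by Guralnick and Lawther [GL]. That classification rests on an extensive case analysis. See [GL, §1.1] for earlier work of Èlashvili and A. M. Popov in characteristic zero.

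### What is new

We give a self-contained proof of Theorem 1, which occupies Section 2. It uses no theory of algebraic groups, no induction and no exceptional pairs $(n,d)$.

The use of the degree matrix is due to [CW]. We also apply the adjacency operator to it once more, in the spirit of colour refinement for ordinary graphs. We claim no novelty for this step, which to our recollection also appears in the small cases of [CSW].

The new ingredients are a degeneration that removes the dependence on $d$ (Lemma 3) and the pair of matrices to which we apply it (§2.3). Together they replace all the constructions of examples. They prove Theorem 2 below, which is stronger than Theorem 1. In Section 3 we deduce the quantum rigidity theorem of [CSW] from it in a few lines.

## 2. The proof

Let $L=H\oplus iH$ be the space of all traceless complex matrices. We use the complex *bilinear* form $\operatorname{Tr}(ST)$ on $L$. For $X\in L^d$, let $G_X=(\operatorname{Tr}X_iX_j)_{i,j}$ be the Gram matrix. When $G_X$ is invertible, define a linear map $A_X:M_n\to M_n$ by
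$$A_X(T)=\sum_{i,j=1}^d (G_X^{-1})_{ij}\,X_iTX_j. \tag{1}$$
For Hermitian $X$, this is the quantum adjacency matrix of $V_X$, rescaled and with the loops removed, and $A_X(I)$ is the corresponding degree matrix. We write $A_X^2=A_X\circ A_X$.

**Theorem 2.** *Let $n\ge3$.*

*(a) If $1\le d\le n^2-2$, then for generic $X\in H^d$ the matrix $A_X(I)$ has $n$ distinct eigenvalues.*

*(b) If $2\le d\le n^2-3$, then for generic $X\in H^d$ only scalar matrices commute with both $A_X(I)$ and $A_X^2(I)$.*

### 2.1. Theorem 2 implies Theorem 1

The map $A_X$ depends only on the span of the $X_i$. Indeed, a change of basis $X'_k=\sum_i C_{ki}X_i$ gives $G_{X'}=CG_XC^{\mathsf T}$. Hence $C^{\mathsf T}G_{X'}^{-1}C=G_X^{-1}$, and (1) is unchanged.

Suppose that $U$ is unitary and $UV_XU^*=V_X$. Conjugation preserves the trace, so $(UX_iU^*)_i$ is another basis of $V_X\cap L=\operatorname{span}_{\mathbb C}\{X_i\}$, with the same Gram matrix. Computing (1) in this basis gives
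$$A_X(UTU^*)=UA_X(T)U^*.$$
So if $U$ commutes with $T$, it commutes with $A_X(T)$. In particular, $U$ commutes with $A_X(I)$ and $A_X^2(I)$.

Under the conclusion of Theorem 2(a), all such $U$ are diagonal in an eigenbasis of $A_X(I)$, so they commute with one another. Under the conclusion of Theorem 2(b), they are all scalar. ∎

### 2.2. Sending vectors to infinity

**Lemma 3.** *Let $Z_1,\dots,Z_r\in L$ be linearly independent, with $\operatorname{Tr}(Z_iZ_j)=0$ for all $i,j$, including $i=j$. Put*
$$B(T)=\sum_{i=1}^r Z_iTZ_i.$$
*Let $F$ be a homogeneous polynomial on the complex vector space $\operatorname{End}(M_n)$ with $F(B)\ne0$. If $r\le d\le n^2-1-r$, then for generic $X\in H^d$ the matrix $G_X$ is invertible and $F(A_X)\neq0$.*

*Proof.* By Cramer's rule, $(\det G_X)A_X$ extends to a polynomial function of $X\in L^d$. Hence
$$p(X)=\det G_X\cdot F\big((\det G_X)A_X\big)$$
is a polynomial on the complex vector space $L^d$. Since $F$ is homogeneous, $p(X)\ne0$ exactly when $G_X$ is invertible and $F(A_X)\ne0$.

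In coordinates given by a basis of $H$, the subset $H^d\subset L^d$ becomes $\mathbb R^N\subset\mathbb C^N$. A polynomial that vanishes on $\mathbb R^N$ is zero. So it suffices to find one *complex* tuple $X\in L^d$ with $p(X)\ne0$.

The matrix $(\operatorname{Tr}Z_iZ_j^*)_{i,j}$ is positive definite, hence invertible. We can therefore choose $Z'_1,\dots,Z'_r\in\operatorname{span}_{\mathbb C}\{Z_1^*,\dots,Z_r^*\}$ with
$$\operatorname{Tr}(Z_iZ'_j)=\delta_{ij}.$$
Taking adjoints in the hypothesis gives $\operatorname{Tr}(Z_i^*Z_j^*)=0$, so $\operatorname{Tr}(Z'_iZ'_j)=0$.

The $r$ complex equations $\operatorname{Tr}(EZ_i)=0$ define a real subspace of $H$ of dimension at least $n^2-1-2r\ge d-r$. Choose orthonormal $E_1,\dots,E_{d-r}$ in this subspace. Since the $E_k$ are Hermitian, they also satisfy $\operatorname{Tr}(E_kZ_i^*)=0$, and so $\operatorname{Tr}(E_kZ_i')=0$.

By these relations, for every $t>0$ the Gram matrix of the tuple
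$$X(t)=\Big(tZ_1+\frac{Z'_1}{2t},\ \dots,\ tZ_r+\frac{Z'_r}{2t},\ E_1,\ \dots,\ E_{d-r}\Big)$$
is the identity. Thus $A_{X(t)}(T)=\sum_iX_i(t)\,T\,X_i(t)$, and
$$t^{-2}A_{X(t)}\longrightarrow B\qquad(t\to\infty).$$
As $F$ is continuous and homogeneous, $F(A_{X(t)})\neq0$ for large $t$. For such $t$ we have $p(X(t))\ne0$. ∎

### 2.3. Proof of Theorem 2

Let $m\geq 3$ be the largest odd integer not exceeding $n$. Let $z_1,\dots,z_m$ be the $m$-th roots of unity, and put $z_n=0$ if $n=m+1$. Squaring permutes the $m$-th roots of unity. So the numbers $z_1^2,\dots,z_n^2$ are distinct, and $\sum_j z_j^2=\sum_j z_j=0$. Define
$$Z=\operatorname{diag}(z_1,\dots,z_n),\qquad u=(1,\dots,1)^{\mathsf T},\qquad v=\tfrac1m(\bar z_1^{\,2},\dots,\bar z_n^{\,2})^{\mathsf T},\qquad Y=uv^{\mathsf T}.$$
Then
$$v^{\mathsf T}u=\tfrac1m\sum_j\bar z_j^{\,2}=0,\qquad v^{\mathsf T}Zu=\tfrac1m\sum_j\bar z_j=0,\qquad v^{\mathsf T}Z^2u=1.$$
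Consequently
$$\operatorname{Tr}Z=\operatorname{Tr}Y=\operatorname{Tr}Z^2=\operatorname{Tr}ZY=0,\qquad Y^2=0,\qquad YZ^2Y=Y. \tag{2}$$
The matrices $Z$ and $Y$ are linearly independent, because $Y\ne0$ and $Y^2=0\ne Z^2$. So Lemma 3 applies to $Z$ alone and to the pair $Z,Y$.

**(a)** Take $r=1$ and $B(T)=ZTZ$. For $\Phi\in\operatorname{End}(M_n)$, let $F(\Phi)$ be the discriminant of the characteristic polynomial of $\Phi(I)$. This is a homogeneous polynomial in $\Phi$. Since $B(I)=Z^2$ has distinct eigenvalues, $F(B)\ne0$. Lemma 3 gives (a) for $1\le d\le n^2-2$.

**(b)** Take $r=2$ and $B(T)=ZTZ+YTY$. By (2),
$$B(I)=Z^2,\qquad B^2(I)=Z^4+Y.$$
Suppose that $T$ commutes with both matrices. Then $T$ is diagonal, because $Z^2$ has distinct diagonal entries. It also commutes with $Y$, so it preserves the range $\mathbb Cu$ of $Y$. A diagonal matrix with eigenvector $(1,\dots,1)^{\mathsf T}$ is scalar.

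Thus the linear map
$$K_\Phi:M_n\to M_n\oplus M_n,\qquad T\mapsto\big([T,\Phi(I)],\ [T,\Phi^2(I)]\big)$$
has rank $n^2-1$ when $\Phi=B$. Write $K_\Phi$ as a $2n^2\times n^2$ matrix in the standard bases, and let $F(\Phi)$ be a minor of order $n^2-1$ that is nonzero at $\Phi=B$. In each row of this matrix, the entries are either all linear forms or all quadratic forms in $\Phi$. Hence $F$ is homogeneous.

For $2\le d\le n^2-3$, Lemma 3 now shows that $K_{A_X}$ has rank at least $n^2-1$ for generic $X\in H^d$. Its kernel contains $\mathbb CI$, and so equals $\mathbb CI$. ∎

This completes the proof of Theorem 1.

## 3. Quantum symmetries

Nothing in this section is needed for Theorem 1.

Let $\mathbb G$ be a compact quantum group with Hopf $*$-algebra $\mathcal O(\mathbb G)$. A *trace-preserving action* of $\mathbb G$ on $M_n$ is a unital $*$-homomorphism $\alpha:M_n\to M_n\otimes\mathcal O(\mathbb G)$ that is a coaction and satisfies $(\operatorname{Tr}\otimes\operatorname{id})\alpha(T)=\operatorname{Tr}(T)1$. The action is *trivial* if $\alpha(T)=T\otimes1$ for all $T$.

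Two quantum automorphism groups of $V_X$ are considered in [CSW]. They are universal for the trace-preserving actions that satisfy, respectively,

1. $\alpha\circ\mathcal A=(\mathcal A\otimes\operatorname{id})\circ\alpha$, where $\mathcal A=\operatorname{id}+nA_X$ is the quantum adjacency matrix of $V_X$;
2. $\alpha(V_X)\subseteq V_X\otimes\mathcal O(\mathbb G)$.

**Corollary 4** ([CSW]). *Let $n\ge3$ and $2\le d\le n^2-3$. For generic $X\in H^d$, every trace-preserving action satisfying condition 1 or condition 2 is trivial. Hence both quantum automorphism groups of $V_X$ are trivial.*

*Proof.* Take $X$ satisfying the conclusion of Theorem 2(b). The matrices $A_X(I)$ and $A_X^2(I)$ are Hermitian, so by the double commutant theorem they generate $M_n$ as a unital algebra. The fixed points
$$\mathcal N=\{T:\alpha(T)=T\otimes1\}$$
form a unital subalgebra. It therefore suffices to show that $A_X(\mathcal N)\subseteq \mathcal N$. Under condition 1 this is immediate.

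Under condition 2, choose a Hermitian orthonormal basis $E_0=I/\sqrt n,E_1,\dots,E_d$ of $V_X$, and write $\alpha(E_i)=\sum_jE_j\otimes w_{ji}$. The elements $w_{ji}$ are self-adjoint. Trace preservation, applied to the products $E_iE_k$, gives $w^*w=1$ for the matrix $w=(w_{ji})$. As the coefficient matrix of a comodule, $w$ is invertible, with inverse given by the antipode. So $ww^*=1$, that is, $\sum_iw_{ji}w_{ki}=\delta_{jk}1$. For $T\in\mathcal N$ we get
$$\alpha\Big(\sum_iE_iTE_i\Big)=\sum_{j,k}E_jTE_k\otimes\sum_iw_{ji}w_{ki}=\Big(\sum_jE_jTE_j\Big)\otimes1.$$
Since $\sum_{i=0}^dE_iTE_i=T/n+A_X(T)$, it follows that $A_X(T)\in\mathcal N$. ∎

## 4. Remarks

**Genericity on the Grassmannian.** Let $W\subseteq H$ be the real span of a linearly independent tuple $X$, and let $(E_i)$ be an orthonormal basis of $W$. Then $A_X(T)=\sum_iE_iTE_i$ depends linearly on $\sum_iE_i\otimes E_i$, which is the orthogonal projection onto $W$. The conclusions of Theorem 2 say that a discriminant, or at least one of finitely many minors, is nonzero. They therefore also define nonempty Zariski-open subsets of the real Grassmannian of $d$-planes in $H$.

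**Sharpness.** Each vector sent to infinity in Lemma 3 uses one spare dimension of $H$, which explains the range $r\le d\le n^2-1-r$. For $r=1,2$ these are exactly the optimal ranges noted in [CW].

- For $d=0$ or $d=n^2-1$, the generic automorphism group is the nonabelian group $PU(n)$.
- For $d=1$, every unitary commuting with $X_1$ gives an automorphism, so the group is nontrivial. The same holds for $d=n^2-2$, by taking orthogonal complements.
- The hypothesis $n\geq 3$ is needed even in Theorem 1(a). For $n=2$, the group $PU(2)$ acts on $H\cong\mathbb R^3$ as $SO(3)$, and the stabilizer of a line or a plane is the nonabelian group $O(2)$.
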